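\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Higher Spin Actions, Canonical Transformations\\[2mm] and Killing Tensors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the Hamiltonian of a point particle, viewed as a generating function of higher spin fields, admits an action invariant under canonical transformations. Neither integrability nor locality is assumed. Around any closed Riemannian vacuum without non-trivial Killing tensors we classify such actions to all orders in perturbation theory. We construct one that reduces exactly to any prescribed action for spins 0, 1 and 2 and, on hyperbolic manifolds, has Fronsdal's kinetic operators for transverse traceless higher spin fields. The condition on Killing tensors is also necessary if the higher spins are to have diagonal non-degenerate kinetic terms. Among closed spaces of constant curvature, Ponomarev's lower spin action extends to all spins precisely for negative curvature. In flat space no invariant action has a kinetic term for any spin, and there are canonically equivalent lower spin backgrounds with different values of the action. We also express the total volume as a phase space integral.
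\end{abstract}

\section{Introduction}

General relativity obtains its action from geometry: lengths determine volume and curvature, and these combine into the Einstein-Hilbert functional. One would like to reach an action for higher spin fields\footnote{See \cite{BBS} for a review of the interaction problem.} by a similar route, and the phase space of a point particle is a natural place to start. The Taylor coefficients of a Hamiltonian $H(x,p)$ in momenta form a tower of symmetric tensors. Canonical transformations act on this tower as a non-abelian completion of the gauge transformations of Fronsdal \cite{Fr}, with the trace constraints removed. This picture is due to Segal \cite{Se0}, who extended the coupling of \cite{dWF} to all orders. He remarked, without proof, that the only invariants appear to be the integrals $\int F(H)\,d^dx\,d^dp$. Replacing the Poisson bracket by a commutator later led to conformal higher spin gravity \cite{Se2,BJM}.

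Ponomarev \cite{Po} kept the Poisson bracket and used the proper time of the particle to define a length. From small geodesic balls he derived a volume form and an action for spins 0, 1 and 2, which he expected to be a truncation of an invariant action for all spins. As candidates for the total volume and for this action he proposed two combinations of lengths of closed geodesics. They are defined only for integrable $H$, and were matched with the lower spin expressions only for a harmonic oscillator. It was left open whether there are integral expressions valid without integrability, and whether such an action describes massless fields.

Later constructions use more structure than $H$. The curvature of Rajeev \cite{Ra} and the Finsler equations of Tomasiello \cite{To} refer to a fixed space-time and are covariant only under lower spin transformations. Segal \cite{Se26} has recently obtained a canonically invariant action that contains Einstein's action and Fronsdal's free theory, by adding an independent field, a $d$-form that defines a Lagrangian distribution. In flat space, Ivanovskiy and Ponomarev \cite{IP} excluded local couplings of a particle to chiral higher spin fields.

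The aim of this paper is to settle the problem for $H$ alone, allowing arbitrary non-locality. The answer depends on the Killing tensors of the vacuum:
\begin{itemize}
\item on a closed Riemannian manifold without non-trivial Killing tensors, every lower spin action extends to an invariant action for all spins and to all orders;
\item an invariant action with diagonal non-degenerate higher spin kinetic terms exists on a closed Riemannian manifold if and only if it has no non-trivial Killing tensors;
\item on a closed Riemannian manifold of constant curvature, the lower spin action of \cite{Po} has an invariant extension if and only if the curvature is negative;
\item in flat space of any signature, the kinetic kernel of an invariant action is independent of the magnitude of the momentum, for all spins. Moreover, no invariant of finite canonical transformations, however irregular, reduces to the lower spin action.
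\end{itemize}
The action that we construct is a formal power series in the fields, as in the Noether procedure. We do not claim that it converges.

In Section \ref{setup} we fix the setting, and in Section \ref{volume} we give an integral form of the total volume. In Sections \ref{fields} and \ref{action} we construct gauge invariant fields and the action. The method adapts the dressing of Dirac \cite{Di}. That non-locality can remove obstructions to the Noether procedure was pointed out in \cite{BH}. Section \ref{killing} shows that here Killing tensors obstruct even non-local actions, in the spirit of the arguments from global symmetry in \cite{CM,Ta}. Sections \ref{flat} and \ref{shears} treat flat space, first perturbatively and then exactly. Two computations are collected in the Appendix.

\section{Higher spin backgrounds}
\label{setup}

Let $M$ be a connected manifold of dimension $d\ge2$. A background is a smooth function $H$ on $T^*M$, and its gauge transformations are
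\begin{equation}
\label{gauge}
\delta H=[H,\varepsilon],\qquad
[f,g]=\frac{\partial f}{\partial p_i}\frac{\partial g}{\partial x^i}-\frac{\partial f}{\partial x^i}\frac{\partial g}{\partial p_i}.
\end{equation}
We write ${\cal P}_s$ for the homogeneous polynomials of degree $s$ in momenta, that is for symmetric tensor fields of rank $s$, and ${\cal P}$ for all polynomials. The lower spin sector consists of
\begin{equation}
\label{low}
H=\tfrac12 g^{ij}(p_i-A_i)(p_j-A_j)-\phi\in{\cal P}_{\le2}.
\end{equation}
Parameters in ${\cal P}_{\le1}$ generate diffeomorphisms and $U(1)$ transformations. We consider the two-derivative actions
\begin{equation}
\label{slow}
S_{\rm low}=\int d^dx\sqrt{|g|}\,\Big(U(\phi)R+Z(\phi)B_{ij}B^{ij}+Y(\phi)\,\partial_i\phi\,\partial^i\phi+\Lambda(\phi)\Big),
\end{equation}
where $B_{ij}=\partial_iA_j-\partial_jA_i$. After an integration by parts, the action of \cite{Po} is the case
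\begin{equation}
\label{pon}
U=\frac{2\phi}{|2\phi|^{d/2}},\qquad Z=\frac{d+2}{4|2\phi|^{d/2}},\qquad Y=\frac{d(d-1)}{\phi\,|2\phi|^{d/2}},\qquad \Lambda=0 .
\end{equation}
We write $U_\phi=dU/d\phi$.

A vacuum is $H_0=\frac12g_0^{ij}p_ip_j-\phi_0$ with constant $\phi_0\neq0$. For $H=H_0+h$ the transformations (\ref{gauge}) become
\begin{equation}
\label{gauge2}
\delta h=D\varepsilon+[h,\varepsilon],\qquad D=[H_0,\,\cdot\,]=p^i\nabla_i .
\end{equation}
Killing tensors are the elements of $\ker D\subset{\cal P}$. Polynomials in $H_0$ are called trivial.

By a \emph{perturbative action} on a closed $M$ we mean a formal series
\begin{equation}
\label{series}
S=S_0+S_1(h)+Q(h,h)+S_3(h,h,h)+\dots
\end{equation}
of symmetric multilinear forms on ${\cal P}$, which need not be local. It is \emph{invariant} if its variation under (\ref{gauge2}) vanishes at each order in $h$ for every $\varepsilon\in{\cal P}$. It \emph{extends} $S_{\rm low}$ if on ${\cal P}_{\le2}$ it coincides with the Taylor series of $S_{\rm low}$.

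\section{Volume}
\label{volume}

The total volume needs no expansion around a vacuum. Let $M$ be closed, let zero be a regular value of $H$, and let $H\ge c|p|^{1+\delta}$ at large momenta for some $c,\delta>0$. We define
\begin{equation}
\label{vol}
V[H]=\frac{\Gamma(d)}{(4\pi)^{d/2}\,\Gamma(d/2)}\;{\rm Re}\left(i^{-d}\int\frac{d^dx\,d^dp}{(H-i0)^d}\right).
\end{equation}
The integral converges at infinity by the growth condition. The boundary value exists because the phase volume $\Omega(E)$ of $\{H<E\}$ is smooth near $E=0$. Invariance under canonical transformations follows from Liouville's theorem.

For (\ref{low}) with $g$ positive definite and $\phi>0$ we use
\begin{equation*}
\int\frac{d^dp}{\left(\frac12g^{ij}p_ip_j+z\right)^d}=\sqrt g\,(2\pi)^{d/2}\,\frac{\Gamma(d/2)}{\Gamma(d)}\,z^{-d/2}.
\end{equation*}
At $z=-\phi-i0$ one has $z^{-d/2}=i^d\phi^{-d/2}$, so
\begin{equation}
\label{vollow}
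V=\int d^dx\,\sqrt{\frac{g}{(2\phi)^d}} .
\end{equation}
This is the integral of the volume form of \cite{Po}, for all such lower spin backgrounds.

For an oscillator on $\mathbb R^{2d}$ with periods $L_j$ and minimum $-E_0<0$, one has $\Omega(E)=L_1\cdots L_d\,(E+E_0)^d/d!$. If $d$ is odd, (\ref{vol}) is a constant multiple of
\begin{equation*}
\int d^dx\,d^dp\;\delta^{(d-1)}(H)=\Omega^{(d)}(0)=L_1\cdots L_d .
\end{equation*}
If $d$ is even, it diverges logarithmically with a coefficient proportional to $L_1\cdots L_d$. In both cases we recover the product of lengths found in \cite{Po}, where an infinite factor was discarded.

\section{Invariant fields}
\label{fields}

In this Section and the next, $(M,g_0)$ is a closed Riemannian manifold whose Killing tensors are all trivial. This holds for a generic metric \cite{KM}. It also holds for every metric of negative sectional curvature. Indeed, its geodesic flow is then ergodic \cite{An}, so each homogeneous part of a Killing tensor is constant on the unit cosphere bundle.

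Our goal is to show that \emph{there is a formal series $\bar h(h)$ of divergence-free tensors, invariant under (\ref{gauge2}) to all orders, and that the invariant perturbative actions are exactly the formal series in $\bar h$.}

The symbol of $D:{\cal P}_{s-1}\to{\cal P}_s$ is multiplication by $i\xi\cdot p$, which is injective. Hence $D^*D$ is elliptic, and one has the standard orthogonal decomposition \cite{BE}
\begin{equation}
\label{hodge}
{\cal P}_s=D{\cal P}_{s-1}\oplus{\cal T}_s,\qquad {\cal T}_s=\ker D^*,\qquad {\cal T}_0={\cal P}_0 .
\end{equation}
Let ${\cal T}=\bigoplus_s{\cal T}_s$ and $G=(D^*D)^{-1}D^*$, with the inverse taken on the orthogonal complement of $\ker D$. The operator $G$ lowers the rank by one, and $P=1-DG$ is the projector onto ${\cal T}$.

We look for a parameter $\varepsilon=\sum_{n\ge1}\varepsilon_n$, with $\varepsilon_n$ of order $n$ in $h$, such that
\begin{equation}
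\label{dress}
\bar H=e^{X}H=H_0+\bar h,\qquad X=[\,\cdot\,,\varepsilon],\qquad \bar h\in{\cal T}.
\end{equation}
At order $n$ we have $\bar h_n=D\varepsilon_n+R_n$, where $R_n$ is a finite sum of brackets built from $H_0$, $h$ and $\varepsilon_1,\dots,\varepsilon_{n-1}$. For example, $R_1=h$ and $R_2=[h,\varepsilon_1]+\frac12[D\varepsilon_1,\varepsilon_1]$. So (\ref{dress}) is solved by the recursion
\begin{equation}
\label{rec}
\varepsilon_n=-GR_n,\qquad \bar h_n=PR_n .
\end{equation}
Every term is smooth in $x$ and polynomial in $p$. The first two are
\begin{equation}
\label{first}
\bar h=Ph-\tfrac12P\,[\,h+Ph,\;Gh\,]+{\cal O}(h^3).
\end{equation}

Let us prove invariance. A variation $\delta H=[H,\alpha]$ induces a variation $\delta\varepsilon$ of the series (\ref{rec}). Since $e^{\nu X}$ preserves the Poisson bracket,
\begin{equation}
\label{eta}
\delta\bar H=[\bar H,\eta],\qquad \eta=e^X\alpha+\int_0^1d\nu\;e^{\nu X}\delta\varepsilon .
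\end{equation}
On the other hand $\delta\bar H\in{\cal T}$, because $\bar h\in{\cal T}$ for every $h$.

Suppose that $\eta$ starts at order $j\ge0$ in $h$, with a term $\eta_j$. Then $\delta\bar H$ has no terms below order $j$, and its term of order $j$ is $D\eta_j$. This term lies in both summands of (\ref{hodge}), so it vanishes. Thus $\eta_j$ is a Killing tensor, and by assumption $\eta_j=f(H_0)$ for a polynomial $f$ with numerical coefficients of order $j$. Replacing $\eta$ by $\eta-f(\bar H)$ does not change $[\bar H,\eta]$, and the new $\eta$ starts at order $j+1$. By induction,
\begin{equation}
\label{inv}
\delta\bar h=0
\end{equation}
to all orders. This is the only step that uses the absence of Killing tensors.

It follows that any formal series on ${\cal T}$, evaluated at $\bar h$, is an invariant action. Conversely, an invariant action is constant along $e^{\nu X}H$, so $S[H]=S[\bar H]$. Finally, for $h\in{\cal T}$ the recursion gives $\varepsilon=0$ and $\bar h=h$. Hence restriction to ${\cal T}$ is a bijection from invariant actions to arbitrary formal series on ${\cal T}$.

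\section{Action}
\label{action}

Write the part of $\bar H$ of degree at most two in the form (\ref{low}). This defines fields $\bar g$, $\bar A$ and $\bar\phi$ that are invariant under all higher spin transformations. In particular, the volume form and the curvature of \cite{Po}, evaluated on these fields, are gauge invariant at each point of $M$. This does not contradict the objection raised there to a local volume, since $\bar g$ depends on $h$ non-locally and refers to the vacuum.

Let $\bar h^{(s)}$ be the part of $\bar h$ of rank $s$, and let ${\cal K}_s$ be any symmetric operators on ${\cal T}_s$. We set
\begin{equation}
\label{main}
S[H]=S_{\rm low}[\bar g,\bar A,\bar\phi]+\frac12\sum_{s\ge3}\big\langle\bar h^{(s)},{\cal K}_s\bar h^{(s)}\big\rangle ,
\end{equation}
where $\langle\,,\rangle$ is the $L^2$ product of tensors. For $h\in{\cal P}$ the sum is finite at each order. We claim that \emph{(\ref{main}) is invariant and extends $S_{\rm low}$.}

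Invariance is (\ref{inv}). To check the truncation, let $h\in{\cal P}_{\le2}$. Since $[{\cal P}_{\le2},{\cal P}_{\le1}]\subset{\cal P}_{\le2}$, induction in (\ref{rec}) gives $R_n\in{\cal P}_{\le2}$ and $\varepsilon_n\in{\cal P}_{\le1}$. So $\bar h^{(s)}=0$ for $s\ge3$, and $\bar H$ differs from $H$ by a formal diffeomorphism and $U(1)$ transformation. Therefore $S[H]=S_{\rm low}[H]$. The same proof works for lower spin actions with any number of derivatives.

Now let $M$ be hyperbolic, that is a compact quotient of Euclidean anti-de Sitter space of unit radius, and let $\phi_0=1/2$. We take (\ref{pon}) and add the cosmological term $(d-1)(d-2)V$, with $V$ given by (\ref{vollow}). On an Einstein metric with constant $\phi$, both the metric and the scalar equations require the coefficient of $V$ to be $-2\phi R(d-2)/d$. Since $R=-d(d-1)$, the vacuum is a solution.

On a space of constant curvature, $\nabla^2$ preserves the transverse traceless tensors. We choose
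\begin{equation}
\label{kin}
{\cal K}_s=-\nabla^2+(s-2)(s+d-3)-s
\end{equation}
on these tensors, and ${\cal K}_s=1$ on their orthogonal complement in ${\cal T}_s$. The linearized equations of (\ref{main}) then set the remaining gauge invariant components of rank $s\ge3$ to zero. On the transverse traceless component they impose Fronsdal's equation for a massless field of spin $s$ \cite{Fr}. All the interaction vertices follow from (\ref{rec}). Those of cubic order are obtained by inserting (\ref{first}) into (\ref{main}).

\section{Killing tensors}
\label{killing}

Let us show that the assumption of Section \ref{fields} cannot be dropped. If $K$ is a Killing tensor, then $\delta h=[h,K]$ does not mix different orders in (\ref{series}). Thus every invariant action satisfies
\begin{equation}
\label{ward}
Q\big([h,K],h'\big)+Q\big(h,[h',K]\big)=0 .
\end{equation}
We draw two consequences.

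The first is that \emph{if the vacuum has a non-trivial Killing tensor of rank two, then $S_{\rm low}$ has no invariant extension unless}
\begin{equation}
\label{cond}
U_\phi(\phi_0)=2Z(\phi_0).
\end{equation}
Let $K=\frac12K^{ij}p_ip_j$. For $h\in{\cal P}_0$ and $h'\in{\cal P}_1$, all four arguments in (\ref{ward}) lie in ${\cal P}_{\le2}$. The identity therefore involves only $S_{\rm low}$, whatever the higher spin couplings are. We take
\begin{equation*}
h=\chi\,e^{iN\psi},\qquad h'=\chi\,(a\cdot p)\,e^{-iN\psi},\qquad \xi=d\psi ,
\end{equation*}
where $\chi$ is a cutoff function, $a$ is a vector field and $N\to\infty$. To leading order,
\begin{equation*}
[h,K]=-iN(K\xi\cdot p)\,h,\qquad [h',K]=iN(K\xi\cdot p)\,h' .
\end{equation*}
With the symbols (\ref{sym1}) and (\ref{sym2}) computed in the Appendix, the term of order $N^3$ in (\ref{ward}) gives
\begin{equation}
\label{obs}
(U_\phi-2Z)\int d^dx\sqrt{|g_0|}\;\chi^2\,T(K\xi,a)=0,\qquad T_{ij}=\xi^2g_{0\,ij}-\xi_i\xi_j .
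\end{equation}
A Killing tensor that is everywhere proportional to $g_0$ is trivial. So at some point there is a non-null $\xi$ that is not an eigenvector of $K$. Then $T(K\xi,a)>0$ near this point for a suitable $a$. Taking $\chi$ supported there, we obtain (\ref{cond}).

For the action (\ref{pon}), with any $\Lambda$ added,
\begin{equation*}
U_\phi-2Z=\frac{2-3d}{2}\,|2\phi_0|^{-d/2}\neq0 .
\end{equation*}
Hence it has no invariant extension on such a vacuum. A single Killing vector $\zeta$ is enough for this, since $(\zeta\cdot p)^2$ is then a non-trivial Killing tensor. The argument is local and holds in any signature. It also applies to Minkowski and (anti-)de Sitter spaces, provided invariance under $K$ is required for compactly supported $h$.

This decides the problem for closed Riemannian manifolds of constant curvature:
\begin{itemize}
\item a closed flat manifold with $d\ge2$ has a reducible holonomy representation \cite{HS}. The orthogonal projector onto an invariant subspace is a non-trivial parallel symmetric tensor, so there is no extension;
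\item a spherical space form is $S^d/\Gamma$ with $\Gamma\subset\{\pm1\}$ for even $d$, and with $\Gamma$ conjugate to a subgroup of $U(\frac{d+1}2)$ for odd $d$ \cite{Wo}. In both cases it has a Killing vector, so there is no extension;
\item on a hyperbolic manifold an extension is given by (\ref{main}).
\end{itemize}

The second consequence covers Killing tensors of any rank. We say that an action has \emph{diagonal non-degenerate kinetic terms} if $S_1=0$ and, for every $s\ge3$, two conditions hold. First, $Q$ pairs ${\cal P}_s$ with no other rank. Second, the null space of $Q$ on ${\cal P}_s$ is $D{\cal P}_{s-1}$ up to a finite-dimensional space. We claim that \emph{on a closed Riemannian vacuum an invariant action of this kind exists if and only if all Killing tensors are trivial.}

For existence, take (\ref{main}) with ${\cal K}_s=P(1-\nabla^2)$ and any $S_{\rm low}$ that is stationary at the vacuum, for instance zero.

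For the converse, let $K$ be a non-trivial homogeneous Killing tensor of rank $r$. Squaring it if $r=1$, we may assume $r\ge2$. Take $h\in{\cal P}_3$ and $h'\in{\cal P}_{r+2}$. Then $[h',K]$ has rank $2r+1\ne3$, so the second term of (\ref{ward}) vanishes. Hence $[h,K]\in{\cal P}_{r+2}$ is a null vector of $Q$ for every $h$.

The first order pseudodifferential operator $h\mapsto P[h,K]$ therefore has finite rank, and its principal symbol must vanish. The kernel of the symbol of $P$ consists of the multiples of $\xi\cdot p$. So $\xi\cdot p$ divides $(\xi\cdot\partial K/\partial p)\,b(p)$ for every cubic form $b$, and $\xi\cdot\partial K/\partial p=0$ whenever $\xi\cdot p=0$. This means that $K=c(x)|p|^r$. The equation $DK=0$ makes $c$ constant, so $K$ is trivial, a contradiction.

\section{Flat space}
\label{flat}

In flat space one can say more, with no assumption on the lower spin sector or on the mixing of ranks. We take a flat torus of any signature as an infrared regulator. Any wave vector is an integer multiple of a primitive one. The latter can be taken to be $dt$, where $t$ is one of the angular coordinates, with conjugate momentum $q$. For polynomials $b(p)$ and $u(p)$ we define the kinetic kernel
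\begin{equation}
\kappa_m(b,u)=Q\big(b\,e^{imt},\,u\,e^{-imt}\big).
\end{equation}
We show that \emph{for every invariant perturbative action, $\kappa_m(b,u)$ is the same for all integers $m\neq0$.}

Consider the background $H=H_0+\lambda\,v(t)\,w(p)$, with $w$ a polynomial, and the polynomial parameter
\begin{equation}
\varepsilon=H\int_0^q u\,dq-\int_0^q H_0\,u\,dq ,
\end{equation}
where the other momenta are held fixed in the integrals. Any function $f(p)$ satisfies $[H,f]=-\partial_tH\,\partial_qf$. Therefore
\begin{equation}
\label{hopf}
[H,\varepsilon]=-\partial_tH\,(H-H_0)\,u=-\lambda^2\,v\dot v\,w^2u .
\end{equation}
For $w=u=1$ this is the Hopf flow, whose representation by a Poisson bracket is familiar from dispersionless integrable systems \cite{LM}.

The variation (\ref{hopf}) is exactly of order $\lambda^2$. So invariance of (\ref{series}) at order $\lambda^3$ gives
\begin{equation}
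Q\big(v\,w,\;v\dot v\,w^2u\big)=0
\end{equation}
for all $v$, $w$ and $u$. Put $w=1+\mu b$. At order $\mu^0$ we find $Q(v,v\dot v\,u)=0$ for all $u$. At order $\mu$ we find $Q(vb,v\dot v\,u)+2Q(v,v\dot v\,bu)=0$, where the second term vanishes by the previous equation. Hence
\begin{equation}
Q\big(v\,b,\;v\dot v\,u\big)=0 .
\end{equation}
We polarize this cubic identity in $v$ and evaluate it on $e^{im_1t}$, $e^{im_2t}$ and $e^{im_3t}$ with $m_1+m_2+m_3=0$. The result is
\begin{equation}
m_1\kappa_{m_1}+m_2\kappa_{m_2}+m_3\kappa_{m_3}=0 .
\end{equation}
Setting $m_3=0$ shows that $m\kappa_m$ is odd in $m$. The equation then says that it is additive. So $m\kappa_m=m\kappa_1$, as claimed.

Thus a kernel of any non-zero degree in momentum is impossible, for any spin. This excludes Fronsdal's action, its non-local unconstrained versions \cite{FS}, and actions quadratic in higher spin curvatures. Around flat space, a theory with the gauge symmetry (\ref{gauge}) can have such kinetic terms only if it contains fields other than $H$, as the theory of \cite{Se26} does.

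\section{Shears}
\label{shears}

Invariants defined through closed geodesics need not have an expansion (\ref{series}), so the previous Sections do not cover them. We now remove all regularity assumptions, by showing the following.

\emph{Let $M=\mathbb R\times T^{d-1}$, with Euclidean or Lorentzian signature. Suppose that $Z$, $Y$ or $U_\phi$ is non-zero at $\phi_0$, or that $U(\phi_0)\ne0$ and $d\ge3$. Then there are two lower spin backgrounds, related by a canonical transformation, on which $S_{\rm low}$ takes different values. They can be chosen arbitrarily $C^\infty$-close to the flat vacuum. Outside a compact region of $M$ they equal the vacuum and the transformation is the identity.}

The value of the action on the vacuum is understood to be subtracted. The idea comes from the classical fact that shearing a one-dimensional potential well preserves its periods \cite{LL}. The same mechanism produces conjugate geodesic flows on surfaces of revolution \cite{Ze}. Here the conjugacy has to be smooth on the whole phase space and compactly supported in space-time.

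Let $(t,y^a)$ be coordinates on $M$, with momenta $(q,k_a)$, and consider
\begin{equation}
\label{hv}
H=\tfrac12\sigma q^2+W\big(v(t),k\big),\qquad \sigma=\pm1,\qquad \sigma\,\partial_vW>0 .
\end{equation}
Here $W$ is smooth for $|v|<\delta$ and all $k$, and $v(t)$ is a smooth compactly supported function with values in $(-\delta,0]$. Let $f$ be smooth with compact support in $(-\delta,0)$. For small $\tau$ we define the sheared profile by
\begin{equation}
\label{shear}
v_\tau\big(t+\tau f(v(t))\big)=v(t),\qquad \partial_\tau v_\tau=-f(v_\tau)\,\dot v_\tau .
\end{equation}
Let us prove that the corresponding Hamiltonians $H_\tau$ are all canonically equivalent. Multiplying $H$ by $\sigma$, we may assume $\sigma=1$.

Since $W$ increases with $v$, the formula $\tilde f(W(v,k),k)=f(v)$ defines a smooth function $\tilde f$, which we extend by zero to all values of its first argument. Put
\begin{equation}
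\varepsilon_\tau=\int_0^q ds\;\tilde f\big(H_\tau-\tfrac12s^2,\,k\big).
\end{equation}
This is a smooth function of $H_\tau$, $k$ and $q$, and the first two commute with $H_\tau$. Therefore
\begin{equation}
[H_\tau,\varepsilon_\tau]=\tilde f\big(H_\tau-\tfrac12q^2,k\big)\,[H_\tau,q]=-f(v_\tau)\,\partial_vW\,\dot v_\tau=\partial_\tau H_\tau .
\end{equation}
On the range of integration, $H_\tau-\frac12s^2\ge W(v_\tau,k)$. So $\varepsilon_\tau$ vanishes wherever $v_\tau(t)$ lies above the support of $f$, and in particular outside a compact interval of $t$.

The flow $dz/d\tau=[\varepsilon_\tau,z]$ conserves $k$ and $H_\tau(z(\tau))$, and it keeps $t$ bounded. By (\ref{hv}) it also keeps $q$ bounded, so it is defined on the whole phase space. This gives canonical transformations $\Phi_\tau$ with $H_\tau\circ\Phi_\tau=H$.

We apply this to the lower spin backgrounds
\begin{equation}
\label{ansatz}
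g=\sigma\,dt^2+\gamma_{ab}(v)\,dy^ady^b,\qquad A=A_a(v)\,dy^a,\qquad \phi=\phi(v),
\end{equation}
which reduce to the vacuum at $v=0$. With $\pi_a=k_a-A_a$ and a prime denoting $d/dv$,
\begin{equation*}
\sigma\,\partial_vW=\sigma\left(\tfrac12(\gamma^{ab})'\pi_a\pi_b-\gamma^{ab}A_a'\pi_b-\phi'\right).
\end{equation*}
This is positive for all $k$ when $\sigma(\gamma^{ab})'$ is positive definite and $-\sigma\phi'$ is large enough. So (\ref{hv}) holds, for small $\delta$, on a non-empty open set of values of $(\gamma',A',\phi')$ at $v=0$.

As shown in the Appendix, the action per unit coordinate volume of the torus varies under the shear as
\begin{equation}
\label{var}
\frac{dS_{\rm low}}{d\tau}\Big|_{\tau=0}=-\sigma\int dt\;{\cal C}(v)\,f'(v)\,\dot v^3 ,
\end{equation}
where, with $\theta^a{}_b=\frac12\gamma^{ac}\gamma'_{cb}$,
\begin{equation}
\label{cc}
{\cal C}=\sqrt\gamma\,\Big(U\big(({\rm tr}\,\theta)^2-{\rm tr}\,\theta^2\big)+2U_\phi\,\phi'\,{\rm tr}\,\theta+2Z\gamma^{ab}A_a'A_b'+Y\phi'^2\Big).
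\end{equation}
Under our assumptions ${\cal C}(0)$ is a non-zero quadratic form in $(\gamma',A',\phi')$. It cannot vanish on an open set, so we may choose the data with ${\cal C}(0)\ne0$.

Let $v(t)$ be a single well, shallow enough that ${\cal C}\ne0$ on its range. Let $a_\pm(v)$ be the values of $\dot v^2$ on its right and left slopes, and choose the well asymmetric, so that $a_+\not\equiv a_-$. Then (\ref{var}) equals
\begin{equation*}
-\sigma\int_{\min v}^0dv\;f'(v)\;{\cal C}(v)\,\big(a_+(v)-a_-(v)\big).
\end{equation*}
The function ${\cal C}\,(a_+-a_-)$ tends to zero at both ends of the interval and is not identically zero. It is therefore not constant, and some $f$ makes the integral non-zero. The amplitude of the well and then $\tau$ can be taken arbitrarily small, which completes the proof.

In particular, no function of $H$ that is invariant under canonical transformations reduces to the action (\ref{pon}) on all lower spin backgrounds near flat space. The backgrounds (\ref{ansatz}) are integrable, and $\Phi_\tau$ maps geodesics to geodesics of the same length. So this applies to every prescription based on lengths of closed geodesics. For $d\ge3$, an action (\ref{slow}) that is the restriction of such an invariant function for all $\phi_0$ can contain only the term $\Lambda(\phi)$. This is consistent with the existence of (\ref{vol}).

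\section*{Conclusion}

The total volume of \cite{Po} has the integral form (\ref{vol}), which does not require integrability. For the action the answer depends on the vacuum. On a closed Riemannian manifold without non-trivial Killing tensors, the recursion (\ref{rec}) gives a complete set of gauge invariant fields. They yield an action for all spins with the required lower spin truncation and, on hyperbolic manifolds, with massless kinetic operators. When Killing tensors are present they obstruct such an action, and non-locality does not help. Near flat space the obstruction also holds beyond perturbation theory.

The positive result has clear limits. The action is Euclidean and non-local, and it refers to a chosen vacuum. It is a formal series whose convergence we have not established. Moreover, the classification of Section \ref{fields} shows that on these vacua canonical invariance puts no restriction on the dependence of the action on $\bar h$. An additional principle is therefore needed to single out one theory. It also remains open whether (\ref{pon}) extends on a vacuum whose non-trivial Killing tensors all have rank at least three, if the kinetic terms are allowed to mix ranks or to degenerate.

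\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We first compute the symbols used in Section \ref{killing}. For $h=h^{(0)}+h^ip_i+\frac12c^{ij}p_ip_j$, eq. (\ref{low}) gives at linear order
\begin{equation*}
\delta\phi=-h^{(0)},\qquad A^i=-h^i,\qquad \delta g^{ij}=c^{ij}.
\end{equation*}
The non-linear corrections to these relations are algebraic and add no derivative terms to $Q$. The two-derivative terms of $Q(h,h)$ that couple ranks $0$ and $2$, or rank $1$ to itself, are
\begin{equation*}
\int d^dx\sqrt{|g_0|}\,\Big(-U_\phi\,h^{(0)}\big(\nabla^2c^i{}_i-\nabla_i\nabla_jc^{ij}\big)+2Z\big(\nabla_ih_j\nabla^ih^j-\nabla_ih_j\nabla^jh^i\big)\Big).
\end{equation*}
The first term contributes to $2Q(h^{(0)},\frac12c^{ij}p_ip_j)$, and the polynomial $(a\cdot p)(b\cdot p)$ corresponds to $c^{ij}=a^ib^j+a^jb^i$. Writing $e_\pm=\chi e^{\pm iN\psi}$, we obtain, up to terms of order $N$,
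\begin{align}
\label{sym1}
Q\big(e_+,\;(a\cdot p)(b\cdot p)\,e_-\big)&=N^2\,U_\phi\int d^dx\sqrt{|g_0|}\;\chi^2\,T(a,b),\\
\label{sym2}
Q\big((b\cdot p)\,e_+,\;(a\cdot p)\,e_-\big)&=2N^2Z\int d^dx\sqrt{|g_0|}\;\chi^2\,T(a,b).
\end{align}
Setting $b=K\xi$ gives (\ref{obs}).

Next we evaluate (\ref{slow}) on (\ref{ansatz}). In terms of $\Theta=\theta\,\dot v$ one has
\begin{equation*}
\sqrt\gamma\,R=\sigma\Big(-2\partial_t\big(\sqrt\gamma\,{\rm tr}\,\Theta\big)+\sqrt\gamma\,\big(({\rm tr}\,\Theta)^2-{\rm tr}\,\Theta^2\big)\Big),
\end{equation*}
while $B_{ij}B^{ij}=2\sigma\gamma^{ab}A'_aA'_b\,\dot v^2$ and $\partial_i\phi\,\partial^i\phi=\sigma\phi'^2\dot v^2$. Integrating the first term by parts against $U$, we find
\begin{equation}
S_{\rm low}=\int dt\,\Big(\sigma\,{\cal C}(v)\,\dot v^2+\sqrt\gamma\,\Lambda-\big(\sqrt\gamma\,\Lambda\big)\big|_{v=0}\Big),
\end{equation}
with ${\cal C}$ as in (\ref{cc}). Under $\delta v=-f(v)\dot v$, the terms without derivatives change by a total derivative. For the remaining term,
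\begin{align*}
\delta\int dt\;{\cal C}\dot v^2&=-\int dt\,\big({\cal C}'f\dot v^3+2{\cal C}f'\dot v^3+2{\cal C}f\dot v\ddot v\big)\\
&=-\int dt\,\big({\cal C}'f+2{\cal C}f'-({\cal C}f)'\big)\dot v^3=-\int dt\;{\cal C}f'\dot v^3 ,
\end{align*}
which is (\ref{var}).

\end{document}
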